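\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Sing}{Sing}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}

\title[Equality in Walther's inequality]
{On the equality case of Walther's inequality for line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walther's inequality bounds the freeness defect of a plane curve by a Hodge number of its Milnor fiber. We prove the conjecture of Dimca and Sticlaru that, for an essential arrangement of $d$ lines, equality holds exactly when all the intersection points are double or triple, or one of them has multiplicity $d-1$. More precisely, we find the least possible difference between the two sides for any given number of lines and maximal multiplicity, and all the arrangements which attain it. We also obtain a sharp lower bound for the degree of a Jacobian relation.
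\end{abstract}

\maketitle

\section{Introduction}

A reduced curve $C:f=0$ of degree $d$ in the complex projective plane $\PP^2$ is free when its Jacobian ideal $J_f=(f_x,f_y,f_z)$ is a saturated ideal of $S=\C[x,y,z]$. For an arbitrary curve, let $N(f)$ be the quotient of the saturation of $J_f$ by $J_f$. The failure of freeness is measured by the {\it freeness defect}
$$\nu(C)=\max_j\, \dim N(f)_j.$$
U. Walther discovered that this algebraic invariant is controlled by the Hodge theory of the Milnor fiber $F:f=1$ in $\C^3$. His result \cite[Theorem 4.3]{Wa}, in the form given in \cite[Theorem 2.2]{DSt}, reads
\begin{equation}
\label{W}
\nu(C)\leq \nu'(C):=\dim {\rm Gr}_F^1H^2(F,\C)_{\lambda_0},
\end{equation}
where the subscript refers to the monodromy eigenvalue $\lambda_0=\exp(-2\pi i\floor{d/2}/d)$.

In this note $C$ is an arrangement of $d\geq 3$ lines which is essential, that is, the lines are not all concurrent. We write $m_p$ for the multiplicity of an intersection point $p$, and $m$ for the largest $m_p$. A. Dimca and G. Sticlaru conjectured in \cite[Conjecture 1.4]{DSt} that \eqref{W} is an equality if and only if $m\leq 3$ or $m=d-1$. Let $mdr(f)$ be the least degree of a nonzero triple of forms $(a,b,c)$ with $af_x+bf_y+cf_z=0$. They proved their conjecture when $mdr(f)\geq (d-2)/2$, when $C$ is free, and when $d\leq 10$, see \cite[Theorem 3.2, Corollary 4.3 and Theorem 5.2]{DSt}. The cases left open are thus non-free arrangements with a relation of low degree. Such a relation increases $\nu(C)$, and the problem is to bound this increase.

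For a real number $t$ we put $t_+=\max(t,0)$. We set
$$\delta(d,m)=\floor*{\frac{(m-2)^2}{4}}-\floor*{\frac{(2m-d-1)_+^2}{4}},
\qquad
\sigma(C)=\sum_p\floor*{\frac{(m_p-2)^2}{4}},$$
where $p$ runs over the intersection points. Only the points of multiplicity at least $4$ contribute to $\sigma(C)$. Finally, let $q(C)=\frac12\dim H^1(F,\C)_{-1}$, which is zero for $d$ odd. Our first result proves the conjecture, in a quantitative form.

\begin{thm}
\label{thmA}
Let $C$ be an essential arrangement of $d$ lines, with maximal multiplicity $m$. Then
$$\nu'(C)-\nu(C)\geq \delta(d,m),$$
with equality if and only if $C$ has at most one point of multiplicity at least $4$. In particular, $\nu(C)=\nu'(C)$ if and only if $m\leq 3$ or $m=d-1$.
\end{thm}

The second result takes all the multiple points into account.

\begin{thm}
\label{thmB}
Let $C:f=0$ be an essential arrangement of $d$ lines, with maximal multiplicity $m$.
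\begin{itemize}
\item[i)] If $m>d/2$, then
$$\nu'(C)-\nu(C)=q(C)+\sigma(C)-\floor*{\frac{(2m-d-1)^2}{4}}.$$
\item[ii)] If $m\leq d/2$, then
$$q(C)+\frac23\,\sigma(C)\leq \nu'(C)-\nu(C)\leq q(C)+\sigma(C)$$
and
$$mdr(f)\geq \frac{d-1}{2}-\frac12\sqrt{1+\frac43\,\sigma(C)}.$$
\end{itemize}
\end{thm}

\begin{rk}
\label{rkA}
These bounds are sharp. The one in Theorem \ref{thmA} is attained for every $2\leq m\leq d-1$, by $m$ concurrent lines together with $d-m$ general lines. For Theorem \ref{thmB} ii), take the full monomial arrangement
$$C: xyz(x^a-y^a)(y^a-z^a)(x^a-z^a)=0, \qquad a\geq 2.$$
It is free with exponents $(a+1,2a+1)$, see \cite[Chapter 6]{OT}, and $\sigma(C)=3\floor{a^2/4}$. By Lemma \ref{lemA} below, it attains the lower bound for $\nu'(C)-\nu(C)$. Our bound for $mdr(f)$, rounded up, gives the exact value $a+1$. The bound $mdr(f)\geq 2d/m-2$ coming from \cite{DS14}, see also \cite{Dpen}, is strong when $m$ is small, but its right hand side is less than $4$ for all these arrangements.
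\end{rk}

The next value of the difference can be described as well.

\begin{cor}
\label{corA}
An essential line arrangement $C$ satisfies $\nu'(C)=\nu(C)+1$ exactly in the following two cases.
\begin{enumerate}
\item $d\geq 6$, $m=4$ and $C$ has a single quadruple point;
\item $d=7$ and $m=5$.
\end{enumerate}
\end{cor}

We start from the formulas for $\nu(C)$ and $\nu'(C)$ found in \cite{Drcc} and \cite{DSt}, and we regard a Jacobian relation of minimal degree as a foliation with many invariant lines. For Theorem \ref{thmA}, the Camacho--Sad formula \cite{CS} shows that each of these lines has to carry enough points of multiplicity at least $4$. For Theorem \ref{thmB} we use in addition the Bogomolov--Sommese vanishing theorem and the Hodge index theorem.

\section{Some facts about freeness defects and foliations}

We set
$$r=mdr(f), \qquad e=(d-1-2r)_+.$$
The total Tjurina number of $C$ is $\tau(C)=\sum_p(m_p-1)^2$. By \cite[Theorem 1.2]{Drcc}, see also \cite[Theorem 1.1]{DSt}, the sum $\nu(C)+\tau(C)$ equals $(d-1)^2-r(d-1-r)$ if $r<d/2$, and $\ceil{3(d-1)^2/4}$ if $r\geq d/2$. In the first case $4r(d-1-r)=(d-1)^2-e^2$, and $e$ has the parity of $d-1$. Hence in both cases
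\begin{equation}
\label{nu}
\nu(C)=\ceil*{\frac{3(d-1)^2}{4}}+\floor*{\frac{e^2}{4}}-\sum_p(m_p-1)^2.
\end{equation}
The number $\nu'(C)$ is computed in \cite[Subsections 2.3 and 2.4]{DSt} from the formula of Budur and Saito for the spectrum \cite{BS}. If $t_{\rm ev}$ is the number of intersection points of even multiplicity, the result is
$$\nu'(C)=q(C)+\floor*{\frac{(d-2)^2}{4}}-\frac{\tau(C)-t_{\rm ev}}{4},$$
that is
\begin{equation}
\label{nuprime}
\nu'(C)=q(C)+\floor*{\frac{(d-2)^2}{4}}-\sum_p\floor*{\frac{(m_p-1)^2}{4}}.
\end{equation}

\begin{lem}
\label{lemA}
One has $\nu'(C)-\nu(C)=q(C)+\sigma(C)-\floor{e^2/4}$.
\end{lem}

\begin{proof}
For every integer $j\geq 2$, a check of the two parities gives
$$(j-1)^2-\floor*{\frac{(j-1)^2}{4}}=\ceil*{\frac{3(j-1)^2}{4}}=\binom j2+\floor*{\frac{(j-2)^2}{4}}.$$
Subtract \eqref{nu} from \eqref{nuprime} and apply this to $j=d$ and to each $j=m_p$. The binomial coefficients cancel, since $\sum_p\binom{m_p}{2}=\binom d2$.
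\end{proof}

We also need a vanishing theorem of Libgober \cite{Li}, see also \cite{CDO}: if $\lambda\neq 1$ and $C$ has a line $L$ such that $\lambda^{m_p}\neq 1$ for all $p\in L$ with $m_p\geq 3$, then $H^1(F,\C)_\lambda=0$. An essential arrangement has a line avoiding any given point, so
\begin{equation}
\label{q0}
q(C)=0 \ \text{ if $C$ has at most one point with $m_p\geq 4$.}
\end{equation}

We turn to foliations, for which our reference is \cite[Chapters 2 and 3]{Br}. Let $E=x\partial_x+y\partial_y+z\partial_z$ be the Euler field. The sections of $T_{\PP^2}(k-1)$ are the vector fields $\theta$ on $\C^3$ with coefficients in $S_k$, taken modulo $S_{k-1}E$. A {\it foliation} $\F$ of degree $k$ is such a section with finitely many zeros, up to a nonzero constant. Its zeros form the set $\Sing\F$, and their multiplicities $\mu_p$ satisfy
\begin{equation}
\label{mu}
\sum_{p\in\Sing\F}\mu_p=k^2+k+1.
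\end{equation}
One has $\mu_p=1$ exactly when the linear part at $p$ of a local vector field defining $\F$ is invertible. The point $p$ is {\it radial} if this linear part is a nonzero multiple of the identity. The conormal bundle of $\F$ is $\OO(-k-2)\subset\Omega^1_{\PP^2}$.

A line $L:\ell=0$ is {\it invariant} if $\ell$ divides $\theta(\ell)$. A point on two invariant lines is singular. At a point on three invariant lines the linear part has three eigendirections, hence it is scalar. Therefore such a point is either radial, or it has zero linear part, and then $\mu_p\geq 4$.

On an invariant line $L$, the foliation induces a nonzero section of $T_L(k-1)=\OO_L(k+1)$, vanishing exactly on $L\cap\Sing\F$. Its orders of vanishing $z(L,p)$ satisfy
\begin{equation}
\label{Z}
\sum_{p\in L\cap\Sing\F}z(L,p)=k+1.
\end{equation}
Here $z(L,p)=1$ if $\mu_p=1$, and $z(L,p)\geq 2$ if the linear part at $p$ is zero. When $\mu_p=1$, let $\alpha$ be the eigenvalue of the linear part in the direction of $L$, let $\beta$ be the other eigenvalue, and put $\lambda(L,p)=\beta/\alpha$. If $\mu_p=1$ for all $p\in L\cap\Sing\F$, the Camacho--Sad formula \cite{CS} states that
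\begin{equation}
\label{CS}
\sum_{p\in L\cap\Sing\F}\lambda(L,p)=1.
\end{equation}

The first two claims of the next lemma are classical, see \cite{AGL,Pe}. We include the short proofs.

\begin{lem}
\label{lemB}
Let $\F$ be a foliation of degree $k\geq 1$.
\begin{itemize}
\item[i)] At most $k+1$ invariant lines pass through any point.
\item[ii)] There are at most $3k$ invariant lines.
\item[iii)] Every invariant line contains a singular point which is not radial.
\end{itemize}
\end{lem}

\begin{proof}
i) Represent the point by a constant vector field $v$. The form $\det(v,E,\theta)$ has degree $k+1$ and vanishes on each invariant line through the point. It is nonzero, for otherwise $\F$ would be the foliation defined by $v$, which has degree $0$.

ii) Let $I$ be the determinant with columns $(w,\theta(w),\theta(\theta(w)))$, for $w=x,y,z$. It has degree $3k$. Taking the equation of an invariant line as a coordinate, we see that this equation divides $I$. Along an integral curve of $\theta$ in $\C^3$, the polynomial $I$ is the Wronskian of the coordinates. If $I=0$, all the leaves of $\F$ are therefore contained in lines, and there are infinitely many invariant lines. They meet a fixed one in the finite set $\Sing\F$, which contradicts i).

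iii) Otherwise the line contains $k+1$ singular points by \eqref{Z}, each with $\lambda(L,p)=1$, and \eqref{CS} gives $k=0$.
\end{proof}

\section{The proofs}

We begin by attaching a foliation to $C$. The inequalities between $r$, $m$ and $d$ in the following lemma are contained in \cite[Theorem 1.2]{Dpen}.

\begin{lem}
\label{lemC}
One has $r\leq d-m$. If $r<d-m$, then $m\leq d/2$, and there is a foliation $\F$ of degree $k\geq 1$ leaving invariant $n$ lines of $C$, with
$$n-1-2k\geq d-1-2r.$$
\end{lem}

\begin{proof}
Call a homogeneous vector field $\theta$ logarithmic if $\ell$ divides $\theta(\ell)$ for every line $\ell=0$ of $C$. A nonzero Jacobian relation is a logarithmic field which is not a multiple of $E$. Conversely, such a field $\theta$ gives the nonzero relation $\theta-\frac{\theta(f)}{d\cdot f}E$. Hence $r$ is the least degree of a logarithmic field which is not a multiple of $E$. Multiplying the constant field which represents a point of multiplicity $m$ by the equations of the lines missing this point, we get $r\leq d-m$.

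Let $\theta$ be a logarithmic field of degree $r$ which is not a multiple of $E$. Removing the divisorial part of the zero locus of the corresponding section, we write $\theta\equiv h\theta'$ modulo $E$, where $\theta'$ defines a foliation $\F$ of degree $k=r-\deg h$. Let $n$ be the number of lines of $C$ invariant by $\F$. The equations of the other $d-n$ lines divide $h$, and so
$$r\geq k+d-n.$$
It follows that $d-1-2r\leq n-1-2k$.

Assume that $r<d-m$. If $k=0$, the invariant lines are concurrent, so $n\leq m$ and $r\geq d-m$, a contradiction. Thus $k\geq1$. Lemma \ref{lemB} i) now gives $m\leq k+1+d-n\leq r+1\leq d-m$.
\end{proof}

In the three propositions below, $\F$ is any foliation of degree $k\geq 1$ and $\A$ is any set of $n$ invariant lines. We write $n_p$ for the number of lines of $\A$ through $p$, and we set
$$\varepsilon=n-1-2k.$$
By Lemma \ref{lemB} ii) we have $n\leq 3k$, in other words
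\begin{equation}
\label{ke}
k\geq\varepsilon+1.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}
The main step is the following count. The comparison between the number of points on a line and the degree of a logarithmic field is a standard tool, see for instance \cite{Abe}. The fact that the lines through the points of multiplicity at least $4$ exhaust the arrangement is used for some special arrangements in \cite{DP}.

\begin{prop}
\label{propA}
Every line $L\in\A$ satisfies
\begin{equation}
\label{line}
\sum_{p\in L}(n_p-3)_+\geq\varepsilon-1.
\end{equation}
If $\varepsilon\geq 2$, then for every point $p_0\in\PP^2$ one has
\begin{equation}
\label{lines}
\sum_{p\neq p_0}n_p(n_p-3)_+\geq(2\varepsilon+1)(\varepsilon-1).
\end{equation}
\end{prop}

\begin{proof}
For $p\in L\cap\Sing\F$ we have $z(L,p)\geq 1$, hence
$$n_p-1\leq 2z(L,p)+(n_p-3)_+.$$
Equality forces $n_p\geq 3$ and $z(L,p)=1$, and then $p$ is radial. By Lemma \ref{lemB} iii), the inequality is strict for at least one $p$. Each of the other lines of $\A$ meets $L$ in a singular point. Summing over $p$ and using \eqref{Z}, we get
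$$n-1\leq 2(k+1)-1+\sum_{p\in L}(n_p-3)_+,$$
which is \eqref{line}.

By Lemma \ref{lemB} i) and \eqref{ke}, the number of lines of $\A$ which avoid $p_0$ is at least $n-k-1=k+\varepsilon\geq 2\varepsilon+1$. Add the inequalities \eqref{line} for these lines. A point $p\neq p_0$ occurs at most $n_p$ times, and \eqref{lines} follows.
\end{proof}

Choose a point $p_0$ of $C$ of multiplicity $m$, and set
$$\sigma_0=\sum_{p\neq p_0}\floor*{\frac{(m_p-2)^2}{4}},\qquad e_0=(2m-d-1)_+.$$
Thus $\sigma_0=0$ if and only if $C$ has at most one point of multiplicity at least $4$. Lemma \ref{lemA} can be rewritten as
\begin{equation}
\label{diff}
\nu'(C)-\nu(C)-\delta(d,m)=q(C)+\sigma_0+\floor*{\frac{e_0^2}{4}}-\floor*{\frac{e^2}{4}}.
\end{equation}

Suppose first that $r=d-m$ or $e\leq 1$. Since $r\leq d-m$, we have $e_0\leq e$, with equality if $r=d-m$. So the last two terms in \eqref{diff} cancel. The remaining sum $q(C)+\sigma_0$ is non-negative, and by \eqref{q0} it vanishes if and only if $\sigma_0=0$, as claimed.

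Suppose now that $r<d-m$ and $e\geq 2$. We show that
\begin{equation}
\label{strict}
\sigma_0>\floor*{\frac{e^2}{4}}.
\end{equation}
Then both $\sigma_0$ and the right hand side of \eqref{diff} are positive, which is again the claim. Lemma \ref{lemC} provides a foliation and a set $\A$ of invariant lines of $C$ with $\varepsilon\geq e$. Since $n_p\leq m_p$, the inequality \eqref{lines} yields
\begin{equation}
\label{sum}
\sum_{p\neq p_0}m_p(m_p-3)_+\geq (2e+1)(e-1).
\end{equation}
Let $e=2$. If $\sigma_0\leq 1$, then apart from $p_0$ there is at most one point of multiplicity at least $4$, and it is a quadruple point. The left hand side of \eqref{sum} is then at most $4$, while the right hand side is $5$. Hence \eqref{strict} holds.

Let $e\geq 3$. For every integer $j\geq 4$ we have
$$j(j-3)\leq 5\floor*{\frac{(j-2)^2}{4}}.$$
Indeed, this amounts to $(j-4)^2+4\geq 0$ for $j$ even, and to $j\geq 5$ for $j$ odd. So \eqref{sum} gives $5\sigma_0\geq(2e+1)(e-1)$, and \eqref{strict} follows from
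$$4(2e+1)(e-1)-5e^2=(3e+2)(e-2)>0.$$

We still have to deduce the last assertion of the theorem. If $m\leq 3$ or $m=d-1$, then $\delta(d,m)=0$ and $\sigma_0=0$, hence $\nu(C)=\nu'(C)$. If $4\leq m\leq d-2$, then $e_0\leq m-3$, so that
\begin{equation}
\label{delta}
\delta(d,m)\geq\floor*{\frac{(m-2)^2}{4}}-\floor*{\frac{(m-3)^2}{4}}=\floor*{\frac{m-2}{2}}\geq 1,
\end{equation}
and $\nu(C)<\nu'(C)$. \qed

\subsection{Proof of Theorem \ref{thmB}}
We return to a pair $(\F,\A)$ as above, with $\varepsilon\geq 1$, and we bound
$$\sigma(\A)=\sum_{n_p\geq 3}\floor*{\frac{(n_p-2)^2}{4}}$$
from below. This takes two propositions.

Let $\pi:X\to\PP^2$ be the blow-up of the points with $n_p\geq 3$. Denote by $E_p$ the exceptional curves, by $\tilde L$ the strict transform of a line $L$, and by $H$ the pull-back of the class of a line. The divisor $D=\sum_{L\in\A}\tilde L+\sum_pE_p$ has simple normal crossings. For a point with $n_p\geq 3$, put $a_p=n_p-2$ if $p$ is radial, and $a_p=n_p-3$ otherwise.

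\begin{prop}
\label{propB}
One has $\sum_{n_p\geq 3}a_p^2\geq(n-k-2)^2$.
\end{prop}

\begin{proof}
Let $\omega$ be a local generator of the conormal bundle of $\F$, and let $g$ be a local reduced equation of $\A$. The forms $\omega/g$ generate a line bundle isomorphic to $\OO(n-k-2)$. Near a general point of a line $u=0$ of $\A$, invariance means that $\omega=A\,du+uB\,dv$ with $A,B$ holomorphic, so $\omega/g$ is a logarithmic form there.

Let $n_p\geq 3$, and let $o_p$ be the order of $\omega=A\,du+B\,dv$ at $p$, in coordinates centered at $p$. Then $o_p=1$ if $p$ is radial, and $o_p\geq 2$ otherwise. In the chart $v=ut$ of $X$ we have
$$\pi^*\omega=u(A+tB)\frac{du}{u}+uB\,dt,$$
which is $u^{o_p+1}$ times a logarithmic form. As $\pi^*g$ vanishes to order $n_p$ along $E_p$, the rational section $\pi^*(\omega/g)$ of $\Omega^1_X(\log D)$ has a pole of order at most $n_p-o_p-1\leq a_p$ along $E_p$. We obtain a nonzero morphism
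$$\OO_X(M)\to\Omega^1_X(\log D),\qquad M=(n-k-2)H-\sum_pa_pE_p,$$
defined outside a finite set, and hence everywhere.

The Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV} says that a line bundle with a nonzero morphism to $\Omega^1_X(\log D)$ has Iitaka dimension at most $1$. Here $M\cdot H=k+\varepsilon-1>0$, so $M^2>0$ would make $M$ big by the Riemann--Roch theorem. Therefore $M^2\leq 0$.
\end{proof}

To pass from the numbers $a_p^2$ to $\sigma(\A)$, we attach to each $p\in\Sing\F$ the integer
$$c_p=\begin{cases}
\mu_p & \text{if } n_p\leq 2,\\
\mu_p+4\floor{(n_p-2)^2/4}-a_p^2 & \text{if } n_p\geq 3.
\end{cases}$$

\begin{prop}
\label{propC}
One has $\sum_{p\in\Sing\F}c_p\geq n-3$.
\end{prop}

\begin{proof}
Note that $4\floor{j^2/4}\geq j^2-1$. Hence $c_p\geq 0$ at a radial point with $n_p\geq 3$, while at a non-radial point with $n_p\geq 3$ we have
$$c_p\geq 4+(n_p-2)^2-1-(n_p-3)^2=2n_p-2\geq n_p.$$
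In particular all the $c_p$ are non-negative.

Let $\Gamma$ be the graph whose vertices are the lines of $\A$, two lines being joined by an edge when they meet at a point with $n_p=2$. For a connected component $T$ of $\Gamma$, with $|T|$ vertices, set
$$w(T)=\sum_{L\in T}\ \sum_{p\in L\cap\Sing\F}\frac{c_p}{n_p}.$$
Then $\sum_pc_p\geq\sum_Tw(T)$. An edge $p$ of $T$ contributes $\mu_p\geq 1$ to $w(T)$, so $w(T)\geq|T|-1$. A singular point on a line of $T$ contributes at least $1$ if $n_p=1$, or if $n_p\geq 3$ and it is not radial. It follows that $w(T)\geq|T|$, unless the following three conditions hold.
\begin{itemize}
\item[a)] $T$ is a tree.
\item[b)] Each edge $p$ of $T$ has $\mu_p=1$.
\item[c)] All the other singular points on the lines of $T$ are radial and have $n_p\geq 3$.
\end{itemize}
Call such a component {\it special}. It is enough to prove that there are at most three special components.

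We first associate a divisor to each special component $T$. The passage from indices along a tree to a kernel vector of the intersection matrix is the one used in Camacho's separatrix theorem \cite{Ca}, see also \cite[Chapter 3]{Br}. For $L\in T$, let $\rho_L$ be the number of points of $L$ with $n_p\geq 3$. By b), c) and \eqref{CS},
\begin{equation}
\label{self}
\tilde L^2=1-\rho_L=\sum_{L'}\lambda(L,L\cap L'),
\end{equation}
where $L'$ runs over the neighbors of $L$ in $T$. For an edge $p=L\cap L'$ one has $\lambda(L,p)\lambda(L',p)=1$. Since $T$ is a tree, there are nonzero complex numbers $u_L$, for $L\in T$, such that $u_{L'}=-\lambda(L,L\cap L')u_L$ for all neighbors $L,L'$. Two distinct curves $\tilde L,\tilde L'$ have intersection number $1$ if $L,L'$ are neighbors, and are disjoint otherwise. So \eqref{self} says that $(u_L)$ is in the kernel of the matrix $(\tilde L\cdot\tilde L')_{L,L'\in T}$. The entries of this matrix off the diagonal are non-negative. Hence the real divisor $Z_T=\sum_{L\in T}|u_L|\tilde L$, whose coefficients are all positive, satisfies
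$$Z_T^2\geq\sum_{L,L'\in T}{\rm Re}(\bar u_Lu_{L'})\,\tilde L\cdot\tilde L'=0.$$

Now fix a special component $T$. By c) and Lemma \ref{lemB} iii) it has an edge, and so it has a vertex $L$ with exactly one neighbor. By b), c) and \eqref{Z}, the line $L$ carries $k+1$ singular points: one with $n_p=2$, and $k$ with $n_p\geq 3$. For the latter points
$$\sum_p(n_p-1)=n-2<3k,$$
so one of them, say $p_1$, has $n_{p_1}=3$. Since $Z_T\cdot E_{p_1}>0$, the divisor $P=Z_T+\eta E_{p_1}$ has $P^2>0$ for small $\eta>0$.

Let $T'$ be another special component, and suppose that none of its lines passes through $p_1$. Then $Z_{T'}$ and $P$ have disjoint supports, so $Z_{T'}\cdot P=0$. But $Z_{T'}^2\geq 0$ and $Z_{T'}\cdot H>0$, and this contradicts the Hodge index theorem. Thus every special component contains one of the three lines through $p_1$.
\end{proof}

By \eqref{mu} and Propositions \ref{propB} and \ref{propC}, we have
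$$n-3\leq\sum_pc_p\leq k^2+k+1+4\sigma(\A)-(n-k-2)^2.$$
Substituting $n=2k+1+\varepsilon$, and then using \eqref{ke}, we get
\begin{equation}
\label{main}
4\sigma(\A)\geq(2\varepsilon-1)k+(\varepsilon+1)(\varepsilon-2)\geq 3(\varepsilon^2-1).
\end{equation}

We can now prove the theorem. If $m>d/2$, then $r=d-m$ by Lemma \ref{lemC}. So $e=2m-d-1$, and i) follows from Lemma \ref{lemA}.

If $m\leq d/2$, we claim that
\begin{equation}
\label{gap}
4\sigma(C)\geq 3(e^2-1).
\end{equation}
This is clear for $e=0$. For $e\geq 1$ we have $r<d/2\leq d-m$, and Lemma \ref{lemC} gives a pair $(\F,\A)$ with $\varepsilon\geq e$ and $\sigma(\A)\leq\sigma(C)$. So \eqref{gap} follows from \eqref{main}. Since $d-1-2r\leq e$, it implies the bound for $mdr(f)$. As $\sigma(C)$ is an integer, it also implies $\sigma(C)\geq 3\floor{e^2/4}$, for both parities of $e$. Together with Lemma \ref{lemA}, this gives the remaining inequalities in ii). \qed

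\subsection{Proof of Corollary \ref{corA}}
Assume that $\nu'(C)-\nu(C)=1$. By Theorem \ref{thmA} we have $4\leq m\leq d-2$ and $\delta(d,m)\leq 1$. Then \eqref{delta} shows that $\delta(d,m)=1$ and $m\in\{4,5\}$. We are in the equality case of Theorem \ref{thmA}, so $C$ has only one point of multiplicity at least $4$. Now $\delta(d,4)=1$ for $d\geq 6$, $\delta(7,5)=1$, and $\delta(d,5)=2$ for $d\geq 8$. This leaves the two cases in the statement.

Conversely, in these cases $\delta(d,m)=1$ and there is only one point of multiplicity at least $4$. In case (2) this holds because a second such point would require at least $5+4-1=8$ lines. Theorem \ref{thmA} gives $\nu'(C)-\nu(C)=1$. \qed

\end{document}
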